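\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\rank}{\mathrm{rank}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Sharp periodicity for minuscule plane partitions]{Sharp forms of the Cameron--Fon-Der-Flaass periodicity theorem for minuscule posets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a minuscule poset of rank $r$, let $\bfc$ be a chain with $c$ elements, and put $q=r+c+1$. Pechenik showed that the cardinality $k$ of any rowmotion orbit of order ideals of $M\times\bfc$ satisfies $\gcd(k,q)>1$, extending his proof with Patrias of a conjecture of Cameron and Fon-Der-Flaass. We improve this to the sharp inequality $\gcd(k,q)\geq q/(r+1)$.

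More precisely, for every $c$ and every minuscule poset other than a shifted staircase, we determine exactly which integers divide $q/\gcd(k,q)$ for some orbit. For plane partitions in an $a\times b\times c$ box with $a\leq b\leq c$, they are the divisors of $a+b+c-1$ that divide one of $b,b+1,\dots,a+b-1$. This yields a closed formula for the greatest common divisor of all the orbit cardinalities. For shifted staircases, we obtain the classification when $c>r$, with at most one integer left undecided for each staircase.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $J(Q)$ be the set of order ideals of a finite poset $Q$. \newword{Rowmotion} is the permutation $\psi$ of $J(Q)$ that takes $I$ to the smallest ideal containing every minimal element of $Q\setminus I$. It goes back to \cite{BS}, and its modern study owes much to \cite{CF,SW}. We are concerned with the case $Q=P\times\bfc$, where $P$ is graded and $\bfc$ is a chain with $c\geq1$ elements. When $P$ is a \newword{rectangle} $\bfa\times\bfb$, the ideals of $Q$ are the plane partitions in an $a\times b\times c$ box.

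Write $\rank(P)$ for the number of cover relations in a longest chain of $P$, and put
\[
q=\rank(P)+c+1.
\]
The orbit of the empty ideal has cardinality $q$. Other orbits can be much smaller or much larger, and their cardinalities are unknown even for rectangles. P.~Cameron and D.~Fon-Der-Flaass \cite{CF} conjectured that, for rectangles, all of them are multiples of $q$ when $q$ is prime. The following stronger statement was proved for rectangles by R.~Patrias and O.~Pechenik, and then for all \emph{minuscule posets} by Pechenik, who calls the property \emph{NRP rowmotion}.

\begin{theorem}[\cite{PP,Pec21}]\label{thm:old}
If $M$ is a minuscule poset and $k$ is the cardinality of a $\psi$-orbit of $J(M\times\bfc)$, then $\gcd(k,q)>1$.
\end{theorem}

When $q$ is composite, Theorem~\ref{thm:old} guarantees only one common prime factor. Our goal is to find out how much of $q$ must divide $k$. Our first main result is a sharp lower bound.

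\begin{theorem}\label{thm:bound}
If $M$ is a minuscule poset of rank $r$ and $k$ is the cardinality of a $\psi$-orbit of $J(M\times\bfc)$, then
\[
\gcd(k,q)\geq \frac{q}{r+1}=1+\frac{c}{r+1}.
\]
Whenever $r+1$ divides $c$, some orbit achieves equality.
\end{theorem}

We deduce this from a much finer statement. Define the \newword{index} of an orbit of cardinality $k$ to be $q/\gcd(k,q)$. Say that a positive integer $n$ is \newword{attained} by $P\times\bfc$ if it divides the index of some orbit. Thus Theorem~\ref{thm:old} says that $q$ is not attained. A divisor $n$ of $q$ is certainly attained if $\psi^{q/n}$ has a fixed point. Our second main result uses the list of minuscule posets recalled in Section~\ref{sec:minuscule}.

\begin{theorem}\label{thm:main}
Let $M$ be a minuscule poset of rank $r$, and let $n$ be a divisor of $q=r+c+1$.
\begin{enumerate}
\item Let $M=\bfa\times\bfb$, and permute $a,b,c$ so that $a\leq b\leq c$. Then $n$ is attained if and only if it divides one of $b,b+1,\dots,a+b-1$.
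\item For a propeller, $n$ is attained if and only if it divides $r+1$ or $r/2+1$.
\item For the Cayley--Moufang poset, $n$ is attained if and only if it divides $8$ or $11$.
\item For the Freudenthal poset, $n$ is attained if and only if it divides $9$, $13$, or $17$.
\item For the shifted staircase $S_a$, if $n$ is attained, then $n$ is odd and $n\leq 2a-1$. The converse holds provided that $c\geq 2a-1$ and $3n\neq 2a+1$.
\end{enumerate}
In every case where $n$ is asserted to be attained, $\psi^{q/n}$ has a fixed point.
\end{theorem}

In the original setting of Cameron and Fon-Der-Flaass, this tells us exactly which integers divide all the orbit cardinalities.

\begin{corollary}\label{cor:gcd}
For $a\leq b\leq c$, the greatest common divisor of the cardinalities of the $\psi$-orbits of $J(\bfa\times\bfb\times\bfc)$ is
\[
\frac{a+b+c-1}{\gcd\big(a+b+c-1,\ \lcm(b,b+1,\dots,a+b-1)\big)}.
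\]
In particular, $a+b+c-1$ divides every orbit cardinality if and only if it is relatively prime to $b(b+1)\cdots(a+b-1)$.
\end{corollary}

For example, every orbit for the $4\times8\times38$ box has cardinality divisible by $49$, whereas Theorem~\ref{thm:old} gives only divisibility by $7$.

Some cases of Theorem~\ref{thm:main} follow from known descriptions of the entire orbit structure. This is so for (1) with $a\leq2$, by \cite{BS,FdF,CF,RS}. Parts (2)--(4) are easy consequences of work of H.~Mandel and Pechenik \cite{MP}, which in the two exceptional cases is computer-assisted. The new content lies in the two infinite families (1) and (5), where no such description is available. As in \cite{PP,Pec21}, we pass to increasing tableaux and use the frame theorem of \cite{Pec17}. We then need two further ingredients: an exchange argument for systems of paths, which restricts the possible periods of a frame, and a construction of very short orbits. For standard rectangular tableaux, short promotion orbits were counted in \cite{Rhoades} and constructed in \cite{PR,Ahlbach}.

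Like that of \cite{Pec21}, our proof goes through the classification of minuscule posets. Theorem~\ref{thm:bound} holds without exceptions, but part (5) of Theorem~\ref{thm:main} falls short of a complete classification for shifted staircases.

{\bf The plan of the paper is the following.} Section~\ref{sec:minuscule} lists the minuscule posets. Section~\ref{sec:tableaux} collects general facts about $K$-promotion and gives a criterion for periodicity. Section~\ref{sec:rect} proves the restrictions on the index for rectangles and shifted staircases. Section~\ref{sec:proof} constructs short orbits and proves the results stated above. Section~\ref{sec:other} describes the cases that remain open.

\section{Minuscule posets}\label{sec:minuscule}

The ideals of a minuscule poset index the Schubert varieties of a minuscule flag variety. We need only the classification of these posets, for which see \cite{Proctor} or \cite[\S2]{Pec21}. There are five kinds:
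\begin{itemize}
\item the rectangles $\bfa\times\bfb$, of rank $a+b-2$;
\item the \newword{shifted staircases} $S_a=\{(x,y)\in\bfa\times\bfa: x\leq y\}$, of rank $2a-2$;
\item the \newword{propellers} $J^m(\mathbf 2\times\mathbf 2)$, of rank $2m+2$, obtained by attaching an $m$-element chain below $\mathbf 2\times\mathbf 2$ and another above it;
\item the \newword{Cayley--Moufang poset} $J^2(\mathbf 3\times\mathbf 2)$, of rank $10$;
\item the \newword{Freudenthal poset} $J^3(\mathbf 3\times\mathbf 2)$, of rank $16$.
\end{itemize}

We draw rectangles and shifted staircases in matrix coordinates. Thus $(x,y)$ is the cell in row $x$ and column $y$, and the minimum element $(1,1)$ is at the top left. The \newword{height} of this cell is $\rho(x,y)=x+y-1$. We write $p\lessdot p'$ when $p'$ covers $p$, and then call $p$ and $p'$ \newword{neighbors}.

\section{Increasing tableaux}\label{sec:tableaux}

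An \newword{increasing tableau} on $P$ is a strictly order-preserving labeling of $P$ by positive integers. Let $\inc^q(P)$ be the set of those with labels at most $q$.

The \newword{$K$-promotion} $\psi(T)$ of $T\in\inc^q(P)$ was defined in \cite{Pec14}, using the $K$-jeu de taquin of \cite{TY}. First replace each label $1$ by a hole. Then \emph{process} the labels $t=2,\dots,q$ in turn: simultaneously, each hole with a neighbor labeled $t$ becomes a $t$, and each $t$ with a neighboring hole becomes a hole. Finally, fill the holes with $q+1$ and subtract $1$ from all labels.

It will be convenient to omit the subtraction. For $i\geq0$, let $T_i$ be $\psi^i(T)$ with $i$ added to each label. Then $T_{i+1}$ arises from $T_i$ by deleting $i+1$, sliding, and filling the holes with $i+1+q$.

\begin{theorem}[\cite{DPS,DSV,MP}]\label{thm:bij}
For a graded poset $P$ and $q=\rank(P)+c+1$, some bijection $J(P\times\bfc)\to\inc^q(P)$ carries rowmotion to $K$-promotion.
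\end{theorem}

We may therefore work with tableaux throughout. The index of $T\in\inc^q(P)$ means $q/\gcd(k,q)$, where $k$ is the cardinality of its orbit.

A tableau in $\inc^q(P)$ is \newword{packed} if it uses all $q$ labels. If $T$ uses $q'$ distinct labels, then renumbering them in order gives a packed tableau $T^\flat\in\inc^{q'}(P)$.

\begin{lemma}\label{lem:deflate}
For $M$ minuscule and $T\in\inc^q(M)$, the index of $T$ divides the index of $T^\flat$.
\end{lemma}
\begin{proof}
Let $k$ and $k'$ be the orbit cardinalities of $T$ and $T^\flat$. Let $\ell$ be the least period of the set of labels of $T$ under translation modulo $q$. Write $q=e\ell$ and $q'=ew$, and put $g=\gcd(w,k')$. By \cite[Theorem~6.1]{MP}, we have $k=\ell k'/g$. Hence $T$ has index $e/\gcd(k'/g,e)$. Since $w/g$ is relatively prime to $k'/g$, the index $ew/\gcd(k',ew)$ of $T^\flat$ is $w/g$ times this number.
\end{proof}

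The next lemma is an instance of the \emph{inflation} of \cite{MP}.

\begin{lemma}\label{lem:inflate}
If $\psi^d$ has a fixed point on $\inc^{nd}(P)$, then $\psi^{d'}$ has a fixed point on $\inc^{nd'}(P)$ for every $d'\geq d$.
\end{lemma}
\begin{proof}
It is enough to treat $d'=d+1$. Suppose $T_d=T+d$. The increasing map $\iota(t)=t+\lfloor (t-1)/d\rfloor$ satisfies $\iota(t+d)=\iota(t)+d+1$. Put $U=\iota\circ T\in\inc^{n(d+1)}(P)$. Sliding depends only on the relative order of the labels, and deleting an absent label does nothing. So $U_{\iota(i+1)-1}=\iota\circ T_i$ for all $i\geq0$. Taking $i=d$ gives $U_{d+1}=U+d+1$.
\end{proof}

To construct short orbits, we will follow the label of each poset element separately. This amounts to describing a $K$-theoretic growth diagram \cite{TY} by lattice paths, much as in \cite[\S3]{Pec17}. A \newword{wave} is a function $X:\mathbb Z\to\{0,\dots,q\}$ with $X(\tau)\equiv\tau\pmod 2$ and $|X(\tau+1)-X(\tau)|=1$ for all $\tau$. Its local maxima and minima are its \newword{peaks} and \newword{valleys}.

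\begin{lemma}\label{lem:waves}
Suppose that each element $p$ of a minuscule poset $M$ is given a wave $X_p$ with $X_p(\tau+2d)=X_p(\tau)$, and that the following hold.
\begin{itemize}
\item[(W1)] If $p\lessdot p'$, then $X_p(\tau)\leq X_{p'}(\tau)$, with equality only if $\tau$ is a peak of $X_p$ and a valley of $X_{p'}$.
\item[(W2)] At each peak, $X_p$ equals $q$ or meets the wave of an element covering $p$. At each valley, $X_p$ equals $0$ or meets the wave of an element covered by $p$.
\end{itemize}
Then $\psi^d$ has a fixed point on $\inc^q(M)$.
\end{lemma}
\begin{proof}
For $1\leq i<q$, the $K$-Bender--Knuth involution $t_i$ exchanges the labels $i$ and $i+1$ on those elements that have no neighbor labeled $i$ or $i+1$. We have $\psi=t_{q-1}\cdots t_1$ (see \cite[Proposition~2.4]{DPS} and \cite[\S5]{MP}). As $t_i$ and $t_j$ commute for $|i-j|>1$, all orderings of this product are conjugate \cite[\S5]{SW}. So we may replace $\psi$ by the operator that applies first all the odd $t_i$ and then all the even $t_i$.

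Put $U^\tau(p)=\max(X_p(\tau),X_p(\tau+1))$. By (W1), the waves of neighbors never agree at two consecutive times, so $U^\tau\in\inc^q(M)$. For $i\equiv\tau\pmod2$, we have $U^{\tau-1}(p)\in\{i,i+1\}$ exactly when $X_p(\tau)=i$. In that case, $U^\tau(p)$ is the other element of $\{i,i+1\}$, unless $\tau$ is a peak or valley of $X_p$, when the label is unchanged. By (W1) and (W2), the latter happens exactly when $i\in\{0,q\}$ or a neighbor of $p$ has its label in $\{i,i+1\}$. Thus $U^\tau$ is obtained from $U^{\tau-1}$ by applying all $t_i$ with $i\equiv\tau\pmod 2$. Since $U^{2d}=U^0$, the lemma follows.
\end{proof}

\section{Rectangular increasing tableaux}\label{sec:rect}

In this section, we prove the following restriction on the index.

\begin{proposition}\label{prop:necessary}
If $n$ divides the index of $T\in\inc^q(\bfa\times\bfb)$, then $n$ divides one of $b,b+1,\dots,a+b-1$.
\end{proposition}

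We rely on two known results. The \newword{reading word} of a skew tableau lists its rows from bottom to top, each from left to right.

\begin{theorem}[{\cite[Theorem~2]{Pec17}}]\label{thm:frame}
For $T\in\inc^q(\bfa\times\bfb)$, the tableaux $T$ and $\psi^q(T)$ agree on the first and last rows and on the first and last columns.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.1]{TY}}]\label{thm:LIS}
If a skew increasing tableau is brought to a straight shape by $K$-jeu de taquin slides, then the first row of the result is as long as a longest strictly increasing subsequence of the original reading word.
\end{theorem}

\subsection{Paths}
Fix $T\in\inc^q(\bfa\times\bfb)$. For $0\leq i\leq j\leq i+q$, let $F(i,j)$ and $G(i,j)$ be the numbers of entries at most $j$ in the first and in the last row of $T_i$, respectively. We begin by computing these numbers from $T$ alone.

A \newword{path} from $x_0$ to $x_a$ is a sequence of real numbers $(x_0,\dots,x_a)$, with $x_0,x_a\in\mathbb Z+\frac12$, that is either weakly increasing (\newword{rightward}) or strictly decreasing (\newword{leftward}). Let $R_s$ be the set of entries in the $s$th row of $T$, \emph{counted from the bottom}. The \newword{weight} in $T$ of a rightward or a leftward path is, respectively,
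\[
\sum_{s=1}^a \big|R_s\cap(x_{s-1},x_s]\big|
\qquad\text{or}\qquad
-\sum_{s=1}^a \big|R_s\cap(x_s,x_{s-1})\big|.
\]
Let $C_s(x)$ count the elements of $R_s$ that are at most $x$, and let $C_s(x^-)$ count those less than $x$. For $1\leq s<a$, put
\[
f_s(x)=C_{s+1}(x)-C_s(x),\qquad g_s(x)=C_{s+1}(x^-)-C_s(x).
\]
These are nonnegative because columns strictly increase, and $f_s-g_s$ takes values in $\{0,1\}$. Define the \newword{cost} of a path to be $\sum_{s=1}^{a-1}f_s(x_s)$ if it is rightward and $\sum_{s=1}^{a-1}g_s(x_s)$ if it is leftward. In both cases,
\begin{equation}\label{eq:cost}
\text{weight}=C_a(x_a)-C_1(x_0)-\text{cost}.
\end{equation}

\begin{lemma}\label{lem:paths}
Let $0\leq i\leq j\leq q$.
\begin{itemize}
\item[(a)] The greatest weight of a rightward path from $i+\frac12$ to $j+\frac12$ is $F(i,j)$.
\item[(b)] We have $F(j,i+q)=b-G(i,j)$.
\item[(c)] If $i<j$, the greatest weight of a leftward path from $j+\frac12$ to $i+\frac12$ is $F(j,i+q)-b$.
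\end{itemize}
\end{lemma}
\begin{proof}
The greatest weight in (a) is the length of a longest strictly increasing subsequence of the reading word of $T$ with entries in $(i,j]$. In passing from $T$ to $T_i$, these entries are slid to a straight shape. So (a) is Theorem~\ref{thm:LIS}.

In the same way, $F(j,i+q)$ is the length of a longest strictly increasing subsequence among the entries of $T_i$ exceeding $j$. These entries occupy $b-G(i,j)$ columns. An increasing subsequence uses each column at most once, and the last row uses them all. This proves (b).

For (c), let $\mu(U)$ be the greatest weight in a tableau $U$ of a leftward path from $j+\frac12$ to $i+\frac12$. We first check that $\mu(T_i)=-G(i,j)$. Consider such a path, and one of the $G(i,j)$ columns of $T_i$ whose entries $e_1>\dots>e_a$ all lie in $(i,j]$. If $s$ is least with $e_s>x_s$, then $e_s\in(x_s,x_{s-1})$. Hence the weight is at most $-G(i,j)$. Any path with $x_1<i+1$ achieves this value.

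By (b), it remains to show that $\mu(U)=\mu(U')$ for $U=T_h$ and $U'=T_{h+1}$, where $0\leq h<i$. Write $C_s,g_s$ for the functions attached to $U$, and $C'_s,g'_s$ for those attached to $U'$. For $x\in[i+\frac12,j+\frac12]$, the difference $\beta_s(x)=C_s(x)-C'_s(x)$ is $1$ if the $s$th row from the bottom has a hole once the labels up to $x$ have been processed, and is $0$ otherwise. The weight of a leftward path in $U'$ minus its weight in $U$ is
\begin{equation}\label{eq:holes}
\sum_{s=1}^a\big(\beta_s(x_{s-1}^-)-\beta_s(x_s)\big).
\end{equation}

Take a path that is optimal for $U$. If the $s$th term of \eqref{eq:holes} is negative, then the $s$th row loses its hole while some label $t\in(x_s,x_{s-1})$ is processed. There must have been a $t$ directly below that hole. Hence $s>1$ and $g_{s-1}(t)=0$. By \eqref{eq:cost}, lowering $x_{s-1}$ to the integer $t$ keeps the path optimal. After finitely many such changes no term is negative, so $\mu(U')\geq\mu(U)$.

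Now take a path that is optimal for $U'$. If the $s$th term is positive, then the $s$th row acquires a hole while some $t\in(x_s,x_{s-1})$ is processed, and this hole comes from directly above. Hence $s<a$ and $g'_s(t)=0$, so raising $x_s$ to $t$ keeps the path optimal. After finitely many such changes no term is positive, so $\mu(U)\geq\mu(U')$.
\end{proof}

\subsection{An exchange lemma}
Fix $p_0<\dots<p_{n-1}$ in $\mathbb Z+\frac12$. A \newword{system} consists of $n$ paths such that each $p_\ell$ is the start of one path and the end of one path. Its cost and weight are the sums of those of its paths.

The next lemma is the heart of the argument. It is modeled on the fact that, over a valued field, a square matrix with a unique determinant term of least valuation has full rank (see \cite{DSS}). The term $a-1$ is the price of the discrepancy between $f_s$ and $g_s$.

\begin{lemma}\label{lem:exchange}
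Let $n>a$ and $0<m<n$. Suppose that every system of minimum cost joins $p_\ell$ to $p_{\ell+m}$ for all $\ell$, with subscripts modulo $n$. Then some system with exactly $m-1$ leftward paths has cost at most $a-1$ above the minimum.
\end{lemma}
\begin{proof}
For a path $A=(x_0,\dots,x_a)$, write $A(s)$ for the pair $(x_s,s)$, which we call its \emph{point on level $s$}. We compare points lexicographically. Then points on different levels are never equal, rightward paths are exactly the increasing sequences of points, and leftward paths are exactly the decreasing ones.

\smallskip
\emph{Step 1: Choosing a system.} On each level $1\leq s<a$, say that $x$ is \emph{better} than $x'$ if $(f_s(x)+g_s(x),x)$ lexicographically precedes $(f_s(x')+g_s(x'),x')$. Since $f_s$ and $g_s$ are the ceiling and the floor of their average, passing to a better point increases neither. Start with a system of minimum cost. As long as possible, replace a point of one path by a better point of another path on the same level, subject to the first path remaining monotone. No new points are introduced, so this process ends, in a system of minimum cost.

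Let $A_i$ be its rightward path from $p_{n-m-1-i}$ to $p_{n-1-i}$, for $0\leq i<n-m$. Let $B_j$ be its leftward path from $p_{n-m+j}$ to $p_j$, for $0\leq j<m$. For all $i$ and $j$,
\begin{equation}\label{eq:ends}
A_i(0)<B_j(0)\qquad\text{and}\qquad B_j(a)<A_i(a).
\end{equation}
We claim that, for $0\leq s<a$,
\begin{equation}\label{eq:interlace}
A_{i+1}(s+1)<A_i(s)\qquad\text{and}\qquad B_j(s)<B_{j+1}(s+1).
\end{equation}
Indeed, by induction on $s$, we have $A_{i+1}(s)<A_i(s)$. If the first inequality failed, we could swap the parts of $A_i$ and $A_{i+1}$ after level $s$. This would give a system of the same cost with different endpoints joined, contrary to the hypothesis. The second inequality is proved in the same way.

We also claim that, for $A=A_i$ and $B=B_j$, neither of the patterns
\begin{equation}\label{eq:forbidden}
\begin{gathered}
A(s)<B(s+1)<A(s+1)<B(s),\\
B(s+1)<A(s)<B(s)<A(s+1)
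\end{gathered}
\end{equation}
occurs. In each pattern, the two middle points lie on the same level, and either can replace the other without destroying monotonicity. If that level is $0$ or $a$, then swapping the two points contradicts the hypothesis. Otherwise one of them is better, which contradicts the choice of the system.

\smallskip
\emph{Step 2: Two walks.} Since $n>a$, we can choose $1\leq u\leq n-m$ and $1\leq v\leq m$ with $u+v=a+1$. Consider the grid of pairs $(i,j)$ with $0\leq i<u$ and $0\leq j<v$. For such a pair we always write $s=i+j$, so $s<a$. Call $(i,j)$
\[
\text{\emph{blue} if } A_i(s+1)<B_j(s),\qquad\text{\emph{red} if } A_i(s)<B_j(s+1).
\]
A pair may have both colors or neither. A \emph{blue chain} is a sequence $i_0\leq\dots\leq i_{v-1}$ with every $(i_j,j)$ blue. A \emph{red chain} is a sequence $j_0\leq\dots\leq j_{u-1}$ with every $(i,j_i)$ red.

Walk from $(0,0)$, increasing $j$ by one at blue pairs and increasing $i$ by one at other pairs. We claim that every visited pair of the grid satisfies $A_i(s)<B_j(s)$. This holds initially by \eqref{eq:ends}. It persists after a blue pair by \eqref{eq:interlace}. At a visited pair that is not blue, the absence of the patterns \eqref{eq:forbidden} forces
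\begin{equation}\label{eq:nest}
A_i(s)<B_j(s+1)<B_j(s)<A_i(s+1),
\end{equation}
and the claim again persists by \eqref{eq:interlace}.

If the walk leaves the grid by reaching $j=v$, then it has found a blue chain. Suppose instead that it reaches $i=u$. Continue it by increasing $j$ until it arrives at $(u,v-1)$, so that it makes $a$ moves in all. Put $z_s=B_j(s)$, where $(i,j)$ is the position after $s$ moves. Regard each path as a sequence of edges between consecutive levels, and change two edges between levels $s$ and $s+1$ as follows.
\begin{itemize}
\item If the move from $(i,j)$ increases $j$, replace the edges of $B_j$ and $B_{j+1}$ by $z_s\to z_{s+1}$ and $B_{j+1}(s)\to B_j(s+1)$. By \eqref{eq:interlace}, the first increases and the second decreases.
\item If it increases $i$, replace the edges of $A_i$ and $B_j$ by $A_i(s)\to z_{s+1}$ and $z_s\to A_i(s+1)$. By \eqref{eq:nest}, both increase.
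\end{itemize}
Now the points $z_s$ and the points of the old rightward paths are joined among themselves by increasing edges, and the remaining points are joined by decreasing edges. (Points are counted with multiplicity.) So we have a system with $m-1$ leftward paths. Its cost exceeds the minimum by $\sum_{s=1}^{a-1}(f_s-g_s)(z_s)\leq a-1$, as required. We may therefore assume that a blue chain exists.

Next, walk from $(0,0)$, increasing $i$ at red pairs and $j$ at other pairs. Just as before, all visited pairs satisfy $A_i(s)<B_j(s)$, and those that are not red satisfy
\[
B_j(s+1)<A_i(s)<A_i(s+1)<B_j(s).
\]
Suppose that this walk reaches $j=v$. Continue it to $(u-1,v)$, and put $z_s=A_i(s)$. At a move increasing $i$, replace the edges of $A_i$ and $A_{i+1}$ by the decreasing edge $z_s\to z_{s+1}$ and the increasing edge $A_{i+1}(s)\to A_i(s+1)$. At a move increasing $j$, replace the edges of $A_i$ and $B_j$ by the decreasing edges $B_j(s)\to z_{s+1}$ and $z_s\to B_j(s+1)$. This gives a system with $m+1$ leftward paths. Its cost is no greater than the minimum, since $g_s\leq f_s$, and this contradicts the hypothesis. So the walk reaches $i=u$, and a red chain exists.

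\smallskip
\emph{Step 3: The two chains cannot coexist.} If $(i,j)$ has both colors, then the absence of the first pattern in \eqref{eq:forbidden} gives
\begin{equation}\label{eq:both}
A_i(s+1)\leq B_j(s+1).
\end{equation}
By \eqref{eq:interlace}, it follows that $(i+1,j)$ is blue and $(i,j+1)$ is red, whenever these pairs lie in the grid.

Choose a blue chain and a red chain, each with the largest possible sum. The weakly increasing map $i\mapsto i_{j_i}$ has a fixed point, so some pair $(i,j)$ has $i=i_j$ and $j=j_i$. Suppose $i<u-1$, and let $j^*$ be greatest with $i_{j^*}=i$. By the previous paragraph and induction, all of $(i,j),\dots,(i,j^*)$ have both colors, and so $(i+1,j^*)$ is blue. We could then increase $i_{j^*}$ by one, contrary to maximality. Hence $i=u-1$, and symmetrically $j=v-1$. But now \eqref{eq:both} says that $A_i(a)\leq B_j(a)$, contradicting \eqref{eq:ends}.
\end{proof}

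\subsection{Proof of Proposition~\ref{prop:necessary}}
We may assume that $n>a$ and $n\nmid b$, as otherwise there is nothing to prove. Put $d=q/n$, and let $k$ be the cardinality of the orbit of $T$. Since $\gcd(k,q)$ divides $d$, the number $d$ is an integer combination of $k$ and $q$. As in \cite{PP}, Theorem~\ref{thm:frame} then shows that all the tableaux $\psi^{\ell d}(T)$ have the same first row. Therefore
\begin{equation}\label{eq:H}
H(e)=F(\ell d,(\ell+e)d)\qquad(0\leq e\leq n)
\end{equation}
does not depend on $\ell$. Note that $H(0)=0$ and $H(n)=b$.

Put $p_\ell=\ell d+\frac12$. For $0<e<n$, take rightward paths of greatest weight from $p_0$ to $p_{e+1}$ and from $p_1$ to $p_e$. Their coordinatewise minimum and maximum run from $p_0$ to $p_e$ and from $p_1$ to $p_{e+1}$, and have the same total weight by \eqref{eq:cost}. By Lemma~\ref{lem:paths}(a), we get $H(e+1)+H(e-1)\leq 2H(e)$. So the increments of $H$ are weakly decreasing integers. Their average $b/n$ is not an integer, so there is an $m$ with $0<m<n$ and
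\begin{equation}\label{eq:corner}
H(m)-H(m-1)>\frac bn>H(m+1)-H(m).
\end{equation}
In particular, $H(e)-eb/n$ has its unique maximum at $e=m$.

Consider systems on $p_0,\dots,p_{n-1}$. The \emph{span} of a path from $p_\ell$ to $p_{\ell'}$ is the residue of $\ell'-\ell$ in $\{0,\dots,n-1\}$. By Lemma~\ref{lem:paths}, the greatest weight of a path with given endpoints and span $e$ is $H(e)$ if it is rightward and $H(e)-b$ if it is leftward. The spans $e_1,\dots,e_n$ of a system with $m'$ leftward paths add up to $m'n$. So the greatest weight of a system joining the endpoints in a prescribed way is
\begin{equation}\label{eq:total}
\sum_{\ell=1}^n H(e_\ell)-m'b=\sum_{\ell=1}^n\Big(H(e_\ell)-\frac{e_\ell b}{n}\Big).
\end{equation}
By \eqref{eq:cost}, the weight and the cost of a system add up to a constant. Hence the systems of minimum cost have weight $nH(m)-mb$, and all their spans equal $m$.

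Lemma~\ref{lem:exchange} now provides a system with $m-1$ leftward paths and weight at least $nH(m)-mb-(a-1)$. By \eqref{eq:total} and the concavity of $H$, its weight is at most $nH(m-1)-(m-1)b$. Combining these bounds with \eqref{eq:corner}, we find
\[
b<n\big(H(m)-H(m-1)\big)\leq a+b-1.
\]
The middle term is the desired multiple of $n$. \qed

\begin{corollary}\label{cor:shifted}
If $n$ is attained by $S_a\times\bfc$, then $n$ is odd and is attained by $\bfa\times\bfa\times\bfc$. In particular, $n\leq 2a-1$.
\end{corollary}
\begin{proof}
We use doubling, as in \cite[\S4]{Pec21}. Reflecting across the diagonal identifies $\inc^q(S_a)$ with the set of symmetric tableaux in $\inc^q(\bfa\times\bfa)$. This commutes with $K$-promotion, because the new neighbors of a diagonal cell are mirror images of its old ones. So $n$ divides the index of a symmetric tableau $T$, and $n\leq2a-1$ by Proposition~\ref{prop:necessary}.

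If $n$ were even, then $T$ and $\psi^{q/2}(T)$ would have the same first row, by the argument leading to \eqref{eq:H}. Lemma~\ref{lem:paths}(b) would give $F(0,q/2)=a-G(0,q/2)$. But $T(1,a)=T(a,1)$, so $F(0,q/2)=a$ if and only if $G(0,q/2)>0$. These two statements are incompatible.
\end{proof}

\section{Minuscule increasing tableaux}\label{sec:proof}

We now use Lemma~\ref{lem:waves} to construct short orbits, and then prove the main theorems. The \newword{zigzag} on $[h,h+w]$ with \newword{phase} $\theta\equiv h\pmod 2$ is the wave of period $2w$ that equals $h$ at time $\theta$ and equals $h+w$ at time $\theta+w$. For $w=1$, there is only one such zigzag.

\begin{proposition}\label{prop:two}
The operator $\psi^2$ has a fixed point
\begin{itemize}
\item[(a)] on $\inc^{2N}(\bfa\times\bfb)$, if $\max(a,b)\leq N\leq a+b-1$;
\item[(b)] on $\inc^{2N}(S_a)$, if $N$ is odd and $a\leq N\leq 2a-1$.
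\end{itemize}
\end{proposition}
\begin{proof}
Let $R$ be the greatest height of a cell, and put $q=2N$ and $s=R-N$. The \emph{band} consists of the cells with $s<\rho\leq R-s$. To the cells outside the band, assign the zigzags on
\begin{equation}\label{eq:frozen}
[\rho-1,\rho]\ \text{ if }\rho\leq s,\qquad [q-R+\rho-1,\,q-R+\rho]\ \text{ if }\rho>R-s.
\end{equation}
To a cell in the band, assign the zigzag on $[h,h+2]$ with phase $h+2\delta$, where $h=2\rho-s-2$ and $\delta$ is an integer function of the cell, to be chosen.

These intervals run from $0$ to $q$, and those of consecutive heights share only an endpoint. So (W1) holds. A zigzag in \eqref{eq:frozen} visits each end of its interval at every time of the appropriate parity. If $p\lessdot p'$ lie in the band and have the same $\delta$, then the peaks of $X_p$ are the valleys of $X_{p'}$. Hence (W2) follows from these two conditions:
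\begin{itemize}
\item[(S1)] Each cell of the band has a lower neighbor with the same $\delta$ unless $\rho=s+1$, and an upper neighbor with the same $\delta$ unless $\rho=R-s$.
\item[(S2)] Each cell of height $s$ has upper neighbors with $\delta$ of both parities, and each cell of height $R-s+1$ has lower neighbors with $\delta$ of both parities.
\end{itemize}
Here ``lower'' and ``upper'' refer to the partial order.

For (a), we have $s<\min(a,b)$, and we take $\delta(x,y)=\min(x-1,b-y,s)$. For $i<s$, the cells with $\delta=i$ form a saturated chain from $(i+1,1)$ to $(a,b-i)$, whose ends lie outside the band. Those with $\delta=s$ form a rectangle whose extreme cells have heights $s+1$ and $R-s$. This gives (S1). A cell of height $s$ has two upper neighbors, and $\delta=x-1$ at height $s+1$. A cell of height $R-s+1$ has two lower neighbors, and $\delta=b-y$ at height $R-s$. This gives (S2).

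For (b), we have $s=2u<a$ for an integer $u$, and we take
\begin{equation}\label{eq:delta}
\delta(x,y)=\min(x-1,a-y,u).
\end{equation}
For $i<u$, the cells with $\delta=i$ form a saturated chain from $(i+1,i+1)$ to $(a-i,a-i)$, whose ends lie outside the band. Those with $\delta=u$ form a shifted staircase whose extreme cells have heights $s+1$ and $R-s$. This gives (S1). The heights $s$ and $R-s+1$ are even, so cells of these heights are off the diagonal, and (S2) follows as in (a).
\end{proof}

By Corollary~\ref{cor:shifted}, part (b) fails for even $N$. Nevertheless, a modification of the construction can give period four.

\begin{proposition}\label{prop:four}
If $n$ is odd and $n<a\leq(3n-3)/2$, then $\psi^4$ has a fixed point on $\inc^{4n}(S_a)$.
\end{proposition}
\begin{proof}
Put $u=a-n$, so that $a\geq3u+3$. Put $q=4n$, $R=2a-1$, and $s=2u$. Define the band and $h=2\rho-s-2$ as before, and use the zigzags \eqref{eq:frozen} outside the band.

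Modify the function \eqref{eq:delta} by subtracting $1$ on the cells $(x,a-i)$ with $1\leq i\leq u$ and $i<x\leq2i$. From now on, $\delta$ denotes the modified function. It weakly decreases along rows, and it increases by at most $1$ at each step down a column. Let $D_i$ be the set of cells with $\delta=i$.
\begin{itemize}
\item For $i<u$, the set $D_i$ runs from $(i+1,i+1)$ along its row to $(i+1,a-i-1)$, and then down to $(2i+1,a-i-1)$. It contains the $2\times2$ square with this top left cell, and continues down column $a-i$ to $(a-i,a-i)$.
\item The set $D_u$ is the staircase $\{(x,y):u<x\leq y\leq a-u\}$ with the top $u$ cells of its last column removed.
\end{itemize}
So (S1) still holds. So does (S2), because the modified cells satisfy $s+1<a\leq\rho<a+u<R-s$.

Put $e=\rho-a-\delta$. Then $e<0$ at height $s+1$ and $e>0$ at height $R-s$. We need one more property:
\begin{itemize}
\item[(S3)] A cell of $D_i$ with $e=-1$ has two upper neighbors in $D_i$, and a cell of $D_i$ with $e=1$ has two lower neighbors in $D_i$.
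\end{itemize}
For $i<u$, the only such cells are the extreme cells of the $2\times2$ square. For $i=u$, such cells have $x+y=a+u$ with $x\geq2u+1$, or $x+y=a+u+2$ with $x\geq2u+2$, respectively. They are off the diagonal because $a+u=n+2u$ is odd, and (S3) follows.

To a cell $(x,y)$ of the band, assign the zigzag
\[
\begin{array}{lll}
\text{on }[h,h+2] & \text{with phase }h+2\delta & \text{if }e<0,\\
\text{on }[h,h+4] & \text{with phase }4y & \text{if }e=0,\\
\text{on }[h+2,h+4] & \text{with phase }h+2+2\delta & \text{if }e>0.
\end{array}
\]
All the periods divide $8$. The intervals at height $s+1$ begin at $s$, and those at height $R-s$ end at $q-s$, so they abut the intervals \eqref{eq:frozen} as before.

Let $p\lessdot p'$ lie in the band. Then $e(p)\leq e(p')$, with equality only if $p$ and $p'$ share a column. Their intervals share more than an endpoint only if $e(p)\geq0\geq e(p')$. In that case both values are $0$ and the columns agree, so $X_{p'}=X_p+2$. This proves (W1).

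Conditions (S1) and (S2) give (W2) as before, except at the peaks of cells with $e=-1$, the valleys of cells with $e=1$, and the peaks and valleys of cells with $e=0$. When $e=0$, we have
\[
h+2\delta=2n-2+4\delta\equiv0\pmod 4.
\]
It follows that the peaks of a cell with $e=-1$, and the valleys of a cell with $e=1$, occur exactly at the multiples of $4$. The valleys of a cell with $e=0$ occur at the times $4y$ modulo $8$, and its peaks at the times $4y+4$ modulo $8$. So (S1) gives (W2) for the cells with $e=0$. The two neighbors in (S3) have $e=0$ and lie in adjacent columns, so together they account for every multiple of $4$. This gives (W2) in the remaining cases, and Lemma~\ref{lem:waves} applies with $d=4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a multiple $q$ of $n$, call $\inc^q(M)$ \emph{good} if $\psi^{q/n}$ has a fixed point on it. By Lemma~\ref{lem:inflate}, goodness is preserved when $q$ increases by a multiple of $n$. In each case, we must show that the stated condition is necessary for $n$ to be attained and sufficient for goodness.

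\smallskip
(1) Necessity is Proposition~\ref{prop:necessary}. For sufficiency, call a triple $(a,b,c)$ good if $\inc^{a+b+c-1}(\bfa\times\bfb)$ is good. By Theorem~\ref{thm:equivalent}, this property is symmetric in $a,b,c$. Hence it is preserved by adding $n$ to \emph{any} of the three. Proposition~\ref{prop:two}(a) shows that a triple is good if, for some multiple $N$ of $n$, its sum is $2N+1$ and its entries are at most $N$.

Suppose that $n$ divides one of $b,\dots,a+b-1$. Let $a',b',c'\in\{1,\dots,n\}$ be the residues of $a,b,c$ modulo $n$. Since $n\mid q$, their sum is $n+1$ or $2n+1$. If it is $2n+1$, then $(a',b',c')$ is good, with $N=n$, and hence so is $(a,b,c)$.

If the sum is $n+1$, then none of $b',\dots,a'+b'-1$ is a multiple of $n$, so $a\neq a'$. Thus $a$, $b$, and $c$ all exceed $n$. The triple $(a'+n,b'+n,c'+n)$ is good, with $N=2n$, and hence so is $(a,b,c)$.

\smallskip
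(2)--(4) By Lemma~\ref{lem:deflate}, necessity need only be checked for packed tableaux. A propeller has three of these. One has $r+1$ labels and is fixed by $\psi$. The other two have $r+2$ labels and are exchanged by $\psi$. Their indices are $r+1$ and $r/2+1$.

For the exceptional posets, the orbits of packed tableaux were computed in \cite[\S7]{MP}. The orbits of index greater than $1$ have the following numbers of labels $q'$ and cardinalities $k'$:
\[
\begin{array}{l|l}
M&(q',k')\\ \hline
\text{Cayley--Moufang}&(11,1),\ (12,3),\ (14,7),\ (16,2),\ (16,4),\ (16,8)\\
\text{Freudenthal}&(17,1),\ (18,2),\ (21,7),\ (24,8),\ (26,2),\ (27,3),\ (27,9).
\end{array}
\]
Their indices divide $8$ or $11$ in the first case, and $9$, $13$, or $17$ in the second. This proves necessity.

For sufficiency, recall that $q$ is a multiple of $n$ with $q\geq r+2$. For a propeller, apply Lemma~\ref{lem:inflate} to the packed tableaux above. For the Cayley--Moufang poset, apply it to the orbit $(12,3)$ if $n\mid4$, to $(16,2)$ if $n=8$, and to $(11,1)$ if $n=11$. For the Freudenthal poset, apply it to $(18,2)$ if $n\mid 9$, to $(26,2)$ if $n=13$, and to $(17,1)$ if $n=17$. In each case, $q'\leq q$ and $k'$ divides $q'/n$.

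\smallskip
(5) Necessity is Corollary~\ref{cor:shifted}. Conversely, let $n\leq2a-1$ be odd with $3n\neq2a+1$, and let $c\geq2a-1$, so that $q\geq4a-2$.

Suppose first that $n\geq a$ or $3n\leq2a-1$. Let $N$ be the greatest odd multiple of $n$ that is at most $2a-1$. Then $N\geq a$. This is clear if $n\geq a$; otherwise $N\geq3n$, so $2N>N+2n>2a$. By Proposition~\ref{prop:two}(b), $\inc^{2N}(S_a)$ is good, and we have $2N\leq q$.

In the remaining case, $n<a$ and $3n\geq2a+3$. By Proposition~\ref{prop:four}, $\inc^{4n}(S_a)$ is good, and we have $4n\leq q$. \qed

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The index of an orbit is itself attained, so it is at most $r+1$ in every case of Theorem~\ref{thm:main}. This is the stated inequality. The unique element of $\inc^{r+1}(M)$ is fixed by $\psi$. If $r+1$ divides $c$, then Lemma~\ref{lem:inflate} gives an orbit whose cardinality divides $q/(r+1)$, and equality holds for this orbit.
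\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gcd}]
One orbit has cardinality $q$. So the greatest common divisor of the cardinalities is $q/L$, where $L$ is the least common multiple of the indices. By Theorem~\ref{thm:main}(1), $L$ is the least common multiple of the numbers $\gcd(q,N)$ for $b\leq N\leq a+b-1$. This equals $\gcd(q,\lcm(b,\dots,a+b-1))$.
\end{proof}

\section{Remaining cases}\label{sec:other}

The numbers in parts (1)--(4) of Theorem~\ref{thm:main} have a uniform description, provided that $c$ is the longest side in (1). They are the exponents that occur more often for the Weyl group than for the parabolic subgroup defining $M$. For $S_a$, the corresponding exponents are the odd numbers from $a$ to $2a-1$. One might therefore expect every index to divide one of these.

Proposition~\ref{prop:four} shows that this is false. For instance, the tableau
\[
\ytableaushort{12468{12},\none357{10}{14},\none\none79{11}{16},\none\none\none{13}{15}{18},\none\none\none\none{17}{19},\none\none\none\none\none{20}}
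\]
in $\inc^{20}(S_6)$ has an orbit of cardinality $4$. Its index is $5$, which divides none of $7$, $9$, and $11$.

We leave two questions about shifted staircases open. The first concerns $c<2a-1$. Fix $a$ and an odd $n\leq2a-1$ with $3n\neq2a+1$, and let $N$ be the least odd multiple of $n$ with $N\geq a$. Our constructions show that $n$ is attained for every multiple $q$ of $n$ with $q\geq2N$ if $N\leq2a-1$, and with $q\geq4n$ otherwise. Since $2N<2a+4n$ and $q\geq 2a$, at most three values of $c$ are left undecided for each such pair $(a,n)$.

The second question concerns $3n=2a+1$. The hypothesis excluding this value cannot simply be dropped, because $3$ is never attained by $S_4\times\bfc$. Indeed, a packed tableau on $S_4$ has between $7$ and $10$ labels, so by Lemma~\ref{lem:deflate} it is enough to consider $q=9$, that is, $c=2$. This case is ruled out by Corollary~\ref{cor:shifted} and Theorem~\ref{thm:main}(1) for the $2\times4\times4$ box. We do not know whether $(2a+1)/3$ is ever attained by $S_a\times\bfc$ for $a=7,10,13,\dots$.

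\makeatletter
\def\@currentlabel{\ref{thm:bij}}\label{thm:equivalent}
\makeatother

\end{document}
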